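\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ep}{\epsilon}
\newcommand{\wG}{\widetilde{\Gamma}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\begin{document}

\title{Finiteness properties of pro-$p$ groups of Cartan type $W$}
\author{Claude}
\date{Autonomous unpublished manuscript}

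\begin{abstract}
We prove that the pro-$p$ group of automorphisms of $\F_q[[x_1,\dots,x_n]]$ tangent to the identity is finitely presented for $n\geq 2$, except possibly when $p^n\leq 9$, and that it is of type $\FP_m$ whenever $n\geq m$ and $p>2m$.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology of compact $p$-adic Lie groups was studied by Lazard (see \cite{LAZ}), who compared it with the cohomology of a finite-dimensional graded Lie algebra. These groups are finitely presented, and their mod $p$ cohomology is finite in every degree.

When $\Z_p$ is replaced by a ring of power series over a finite field $\F_q$ of characteristic $p$, the graded Lie algebras become infinite-dimensional and finiteness is no longer automatic. Two kinds of groups appear, matching the two kinds of simple modular Lie algebras. The classical algebras correspond to linear groups such as $\mathrm{SL}_d(\F_q[[t]])$. The algebras of Cartan type correspond to groups of automorphisms of power series rings, the \emph{pro-$p$ groups of Cartan type} (see Shalev \cite{SHA}). The basic family, attached to the Witt-Jacobson algebras, is
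$$\Gamma_n(\F_q)=\{g\in \mathrm{Aut}_{\F_q}\F_q[[x_1,\dots,x_n]] \: | \: g(x_i)\equiv x_i \bmod (x_1,\dots,x_n)^2 \text{ for all } i\}.$$
For $n=1$ this is the Nottingham group (see \cite{CAM}).

A pro-$p$ group $G$ is \emph{of type $\FP_m$} if and only if $H^i(G,\F_p)$ is finite for all $i\leq m$ (see \cite{KIN}). Type $\FP_1$ means finitely generated and type $\FP_2$ means finitely presented, both in the pro-$p$ sense. Finite presentations of large classes of linear groups over $\F_q[[t]]$ were obtained by Lubotzky-Shalev (see \cite{LS}) and Capdeboscq-Lubotzky-R\'emy (see \cite{CLR}). For the Nottingham group the problem was posed by Leedham-Green (see \cite[Problem 14.55]{KOU}), and Ershov (see \cite{ERS}) proved that $\Gamma_1(\F_p)$ is finitely presented for odd $p$. As far as we know, finite presentability had not been decided for any $\Gamma_n(\F_q)$ with $n\geq 2$.

In this article we answer this question for all but three pairs $(n,p)$, and we obtain higher finiteness properties as well.

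\begin{theo}\label{main-fp}
Let $q$ be a power of $p$ and let $n\geq 2$. If $p^n>9$, then $\Gamma_n(\F_q)$ is finitely presented as a pro-$p$ group.
\end{theo}

\begin{theo}\label{main-FP}
Let $q$ be a power of $p$. If $n\geq m\geq 1$ and $p>2m$, then $\Gamma_n(\F_q)$ is of type $\FP_m$. In particular, $\Gamma_n(\F_q)$ is of type $\FP_n$ for $p>2n$.
\end{theo}

Both properties are invariant under commensurability, so they hold for every open pro-$p$ subgroup of $\mathrm{Aut}_{\F_q}\F_q[[x_1,\dots,x_n]]$. We do not settle finite presentability for $(n,p)=(2,2),(3,2),(2,3)$, nor do we decide whether these groups are of type $\FP_\infty$.

Most of the work concerns the Lie algebra $L$ of polynomial vector fields vanishing to second order at the origin. In characteristic zero, the homology of $L$ is finite-dimensional in every degree. This is due to Goncharova for $n=1$ (see \cite{FUK}) and to Feigin, Kanel-Belov and Khoroshkin in general (see \cite{FKK}). Following Feigin-Fuchs (see \cite{FF}), the latter authors use that $L$ acts trivially on its homology and that the modules of chains are noetherian over $L$. In characteristic $p$ the $p$-th powers are constants, and the statement itself fails: for $n=1$ and $p\geq 5$ the algebra $L$ is not finitely presented (see \cite{CAR}). We show that finiteness survives in a range of degrees which grows with $n$ and $p$ (Theorem \ref{Lie-FP}).

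Our approach comes from Viviani's computation of the infinitesimal deformations of the Witt-Jacobson algebra $W(n)$ (see \cite{VIV}). We take from him the idea of treating first the translations $W(n)_{-1}$ and then the linear vector fields $W(n)_0$, by means of Hochschild-Serre spectral sequences, so that the weights modulo $p$ force the vanishing. Three further ingredients are needed. First, $L$ contains neither translations nor linear fields, and a finiteness criterion (proposition \ref{criterion}) allows us to move away from the origin, where it does. Second, in higher degree the weights alone do not suffice, and we combine them with the Capelli identity. Third, we pass from $L$ to the group through a lift to characteristic zero, using Lazard's methods. The proof also yields a vanishing result for the homology of $W(n)$ itself (Theorem \ref{vanishing}).

\section{Preliminaries on the homology of Lie algebras}

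Throughout the paper, $k$ is an algebraic closure of $\F_p$.

\subsection{General theory}

Let $\g$ be a Lie algebra over a commutative ring $R$, projective as an $R$-module, and let $M$ be a $\g$-module. The homology $H_*(\g,M)$ is computed by the complex $C_a(\g,M)=\Wedge^a\g\otimes M$ with differential
\begin{equation}\label{boundary}
\begin{split}
\partial(\xi_1\wedge\dots\wedge\xi_a\otimes v)=&\sum_i(-1)^i\,\xi_1\wedge\cdots\hat{\xi_i}\cdots\wedge\xi_a\otimes\xi_i v\\
&+\sum_{i<j}(-1)^{i+j}[\xi_i,\xi_j]\wedge\xi_1\wedge\cdots\hat{\xi_i}\cdots\hat{\xi_j}\cdots\wedge\xi_a\otimes v.
\end{split}
\end{equation}
This is a complex of $\g$-modules. The formula $\partial(\xi\wedge c)+\xi\wedge\partial c=-\xi\cdot c$ shows that $\g$ acts trivially on its homology. In particular, if a torus of $\g$ acts diagonally on the chains, only the chains of weight zero contribute.

If $\h$ is a subalgebra such that $\g/\h$ is $R$-projective, we have the Hochschild-Serre spectral sequence (see \cite{HS})
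\begin{equation}\label{HS1}
E^1_{r,s}=H_s(\h,\Wedge^r(\g/\h)\otimes M)\Longrightarrow H_{r+s}(\g,M).
\end{equation}
If moreover $\h$ is an ideal, its second page is
\begin{equation}\label{HS2}
E^2_{r,s}=H_r(\g/\h,H_s(\h,M))\Longrightarrow H_{r+s}(\g,M).
\end{equation}

\subsection{The affine algebra and its weights}

Fix $m\geq 1$ and write $D_i=\partial/\partial x_i$. Let $\af=V\oplus\gl_m$ be the Lie algebra over $k$ of affine vector fields in $x_1,\dots,x_m$. Thus $V$ has basis $D_1,\dots,D_m$ and $\gl_m$ has basis $E_{ij}=x_iD_j$. With respect to the torus $T$ spanned by the $E_{ii}$, the element $D_i$ has weight $-\ep_i$ and $E_{ij}$ has weight $\ep_i-\ep_j$, where $\ep_1,\dots,\ep_m$ is the standard basis of $\Z^m$.

\begin{defi}
Let $\Sigma(c,d)$ be the set of $\nu\in\Z^m$ whose positive entries have sum at most $c$ and whose negative entries have sum at least $-d$. An $\af$-module is of type $(c,d)$ if $U(T)$ acts on it through a finite-dimensional quotient and all its generalized weights are reductions modulo $p$ of elements of $\Sigma(c,d)$.
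\end{defi}

Such a module may be infinite-dimensional. Types are inherited by subquotients and add under tensor products. The adjoint module is of type $(1,1)$.

\begin{lemma}\label{devissage}
Let $R$ be a commutative $k$-algebra and let $Q$ be an $R$-module with an $R$-linear action of $\af$ of type $(c,d)$, where $c+d\leq p-2$. Then $Q$ has a finite filtration, stable under $R$ and $\af$, with quotients of the form $Q'\otimes_k E$, where
\begin{itemize}
\item[(i)] $Q'$ is an $R$-module with trivial action of $\af$;
\item[(ii)] $E$ is a finite-dimensional simple $\af$-module killed by $V$;
\item[(iii)] $E^*$ contains a non-zero vector, killed by all $E_{ij}$ with $i<j$, of weight $-\nu$ for some $\nu\in\Sigma(c,d)$.
\end{itemize}
\end{lemma}

\begin{proof}
Lift each generalized weight to the unique integer vector with entries in $[-d,c]$. Neither $c+1$ nor $-d-1$ is congruent modulo $p$ to an element of this interval. Hence we obtain a $\Z^m$-grading of $Q$, with finitely many non-zero pieces, for which $D_i$ and $E_{ij}$ have degrees $-\ep_i$ and $\ep_i-\ep_j$. So the root vectors act nilpotently, and by the Poincar\'e-Birkhoff-Witt theorem the image $\overline U$ of $U(\af)$ in $\mathrm{End}_R(Q)$ is finite-dimensional.

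Filter $Q$ by the powers of the radical of $\overline U$ and split the quotients into isotypic components. Every simple $\overline U$-module $E$ is again of type $(c,d)$, and so it is graded in the same way. Therefore the submodule $E^V$ is non-zero, which gives (ii). An eigenvector for $T$ in the lexicographically highest piece of $E^*$ gives (iii).
\end{proof}

\subsection{Capelli elements}

For $u\in\Z$, let $C(u)$ be the column determinant of the matrix $(E_{ij}+(m-i-u)\delta_{ij})$. This is a central element of the enveloping ring of $\gl_m(\Z)$. On a vector of weight $\lambda$ killed by all $E_{ij}$ with $i<j$, it acts by the scalar
\begin{equation}\label{eigenvalue}
\prod_{i=1}^m(\lambda_i+m-i-u)
\end{equation}
(see \cite{HU}). Let $\DD_t$ be the Weyl algebra with generators $x_i^{(l)}$ and $D_i^{(l)}$, for $1\leq i\leq m$ and $1\leq l\leq t$. We regard $\DD_t$-modules as $\af$-modules through
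$$D_i\mapsto\sum_l D_i^{(l)},\qquad E_{ij}\mapsto\sum_l x_i^{(l)}D_j^{(l)}.$$
We need the following form of the Capelli identity.

\begin{lemma}\label{Capelli}
If $0\leq u<m-t$, then the image of $C(u)$ in $\DD_t$ is zero.
\end{lemma}

\begin{proof}
The identity has integer coefficients, so it may be checked over $\mathbb C$. There the polynomial ring in the $x_i^{(l)}$ is a faithful $\DD_t$-module. By the Cauchy formula it is a sum of simple $\gl_m$-modules whose highest weights satisfy $\lambda_i=0$ for $i>t$. On each of them the factor $i=m-u$ of (\ref{eigenvalue}) vanishes.
\end{proof}

\section{The Lie algebra}

\subsection{Definition and basic properties}

Let $W=\bigoplus_{i=1}^n k[x_1,\dots,x_n]D_i$ be the Lie algebra of polynomial vector fields. It is graded by $W=\bigoplus_{d\geq-1}W_d$, where the elements of $W_d$ have homogeneous coefficients of degree $d+1$.

\begin{defi}
We put $L=\bigoplus_{d\geq 1}W_d$.
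\end{defi}

Set $y_i=x_i^p$ and $B=k[y_1,\dots,y_n]$. Since every vector field kills $B$, the bracket of $W$ is $B$-bilinear. The $B$-module $W$ is free of finite rank. For $a\in k^n$, let $\m_a$ be the corresponding maximal ideal of $B$. Then $L$ is a $B$-submodule with $\m_0W\subset L\subset W$, so that $L$ and $W$ agree away from the origin. For $a\neq 0$, a translation of the variables gives
\begin{equation}\label{fibre}
L/\m_aL=W/\m_aW\cong W(n):=\mathrm{Der}\,A(n),
\end{equation}
where $A(n)=k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$. The Witt-Jacobson algebra $W(n)$ is simple if $n\geq 2$ (see \cite[Chap. 4, Theo. 2.4]{SF}).

Unless stated otherwise, homology and tensor products are taken over $k$. Thus $L^{\otimes s}$ is a finitely generated module over
$$B^{\otimes s}=k[y_j^{(l)} \: | \: 1\leq j\leq n,\ 1\leq l\leq s],$$
and the action of $L$ on it is $B^{\otimes s}$-linear. We call a module over a commutative $k$-algebra \emph{locally finite} if each of its elements generates a finite-dimensional submodule.

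If $m\leq n$, then $\af$ is a subalgebra of $W$, and as $\af$-modules
\begin{equation}\label{tensor}
W=k[x_1,\dots,x_n]\otimes W_{-1},\qquad W(n)=A(n)\otimes W_{-1}.
\end{equation}
In both cases the first factor is a $\DD_1$-module and the second is of type $(0,1)$.

\subsection{Strategy of the proof}

The goal of this section is to prove the following two Theorems.

\begin{theo}\label{Lie-FP}
If $n\geq m\geq 1$ and $p>2m$, then $H_i(L,L^{\otimes j})$ is finite-dimensional for $i+j\leq m$.
\end{theo}

\begin{theo}\label{Lie-fp}
If $n\geq 2$ and $p^n>9$, then $H_1(L,k)$ and $H_2(L,k)$ are finite-dimensional.
\end{theo}

For $p\geq 5$ the second is a special case of the first. The primes $2$ and $3$ are treated in subsection 3.6. The proof of Theorem \ref{Lie-FP} has three steps and uses the subalgebra
$$\h=\m_0\af\cong\af\otimes\m_0\subset L.$$

\underline{STEP I}: In proposition \ref{criterion} we show that it is enough to prove the local finiteness of the modules $H_b(\h,\Wedge^aL\otimes L^{\otimes j})$, for $a+b=i$, over the rings $(B^{\otimes a})^{S_a}\otimes B^{\otimes j}$. Since $a<p$, the module $\Wedge^aL$ is a direct summand of $L^{\otimes a}$. So it suffices to show that $H_b(\h,L^{\otimes s})$ is locally finite over $B^{\otimes s}$ for $s+b\leq m$. For $s=0$ there is nothing to prove.

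\underline{STEP II}: In proposition \ref{support} we localize at a point different from the origin. There a quotient of $\h$ contains a copy of $\af$. The spectral sequences (\ref{HS1}) and (\ref{HS2}) reduce the problem to the homology of $\af$ with coefficients in $X\otimes Q$, where $X$ is a module over a Weyl algebra and $Q$ has small weights.

\underline{STEP III}: In proposition \ref{affine} we prove that this homology vanishes, taking first the homology of $V$ and then that of $\gl_m$.

The same tools give the following result. It is a modular analogue of the Gelfand-Fuks vanishing theorem for the vector fields on an $n$-dimensional manifold (see \cite{FUK}). The case $m=2$ is known from the work of D\v zumadildaev and Farnsteiner on central extensions and invariant forms (see \cite{DZ}, \cite{FAR}).

\begin{theo}\label{vanishing}
If $n\geq m$ and $p>2m$, then $H_i(W(n),W(n)^{\otimes j})=0$ for $0<i+j\leq m$.
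\end{theo}

\begin{proof}
Let $C=C_*(W(n),W(n)^{\otimes j})$. By proposition \ref{criterion}(i), $H_i(C)$ embeds in the hyperhomology $\mathbb H_i(\af,C)$. If $j=0$, then $C_0$ is a direct summand of the complex of $\af$-modules $C$, and we discard it. For every remaining $a\leq i$, the module $C_a$ is a direct summand of $A(n)^{\otimes s}\otimes W_{-1}^{\otimes s}$ with $1\leq s=a+j\leq m$. Hence $H_*(\af,C_a)=0$ by proposition \ref{affine}, and the conclusion follows.
\end{proof}

\subsection{Reduction to a subalgebra}

The rings acting on the chains of $L$ change with the degree, and the differential is not linear over them. The following criterion does not require it to be. Its use of finite subcomplexes is in the spirit of Brown's criterion (see \cite{BRO}).

\begin{pro}\label{criterion}
Let $\h$ be a subalgebra of a Lie algebra $\g$ over $k$, let $M$ be a $\g$-module and put $C=C_*(\g,M)$.
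\begin{itemize}
\item[(i)] The natural map $H_i(\g,M)\to\mathbb H_i(\h,C)$ is injective.
\item[(ii)] Suppose that, for $0\leq a\leq i$, the space $C_a$ is a finitely generated module over a noetherian commutative $k$-algebra $R_a$ which commutes with $\h$, and that $H_{i-a}(\h,C_a)$ is locally finite over $R_a$. Then $H_i(\g,M)$ is finite-dimensional.
\end{itemize}
\end{pro}

\begin{proof}
(i) The hyperhomology is computed by the total complex of $\Wedge^b\h\otimes C_a$, with differential $\partial_{\h}+(-1)^b\partial_C$. The natural map is induced by the inclusion of the row $b=0$. By formula (\ref{boundary}), the wedge product $\Wedge^b\h\otimes C_a\to C_{a+b}$ is a map of complexes, and it is the identity on that row.

(ii) Let $P$ be the standard resolution of $k$ by free right $U(\h)$-modules, with a basis fixed in each degree. Call a subcomplex \emph{finite} if it is generated by finitely many basis elements as a module. The boundary of a basis element involves only finitely many others, so $P$ is the directed union of its finite subcomplexes $K$. Writing $\otimes$ for $\otimes_{U(\h)}$, we get
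$$H_{i-a}(\h,C_a)=\varinjlim_K H_{i-a}(K\otimes C_a).$$
Each $H_{i-a}(K\otimes C_a)$ is a finitely generated $R_a$-module. Its image in the limit is therefore finite-dimensional. The kernel of its map to the limit is finitely generated, so it is killed at a finite stage. Hence, starting from $K_0=P_0=U(\h)$, we can choose finite subcomplexes $K_0\subset K_1\subset\dots\subset K_{i+1}$ such that all the maps
\begin{equation}\label{finite-rank}
H_{i-a}(K_e\otimes C_a)\to H_{i-a}(K_{e+1}\otimes C_a),\qquad 0\leq a,e\leq i,
\end{equation}
have finite rank over $k$.

Let $Z_e$ be the $i$-th homology of the total complex of $K_e\otimes C$. The subcomplexes $C_{\leq a}$ induce a filtration
$$0=F_{-1}Z_e\subset F_0Z_e\subset\dots\subset F_iZ_e=Z_e,$$
whose $a$-th quotient is naturally a subquotient of $H_{i-a}(K_e\otimes C_a)$. By (\ref{finite-rank}), a subspace of finite codimension in $F_aZ_e$ is mapped into $F_{a-1}Z_{e+1}$. It follows that the composite $Z_0\to Z_{i+1}$ has finite rank. But $Z_0=H_i(\g,M)$, and this composite is injective because the map in (i) factors through it.
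\end{proof}

\subsection{Reduction to the affine algebra}

We return to the subalgebra $\h=\af\otimes\m_0$ of $L$ and carry out the second step.

\begin{pro}\label{support}
Assume that $n\geq m$ and $p>2m$. If $s\geq 1$ and $s+b\leq m$, then the $B^{\otimes s}$-module $H_b(\h,L^{\otimes s})$ is supported at the origin. In particular it is locally finite.
\end{pro}

\begin{proof}
Let $R$ be the local ring of $B^{\otimes s}$ at a closed point $(a_j^{(l)})\neq 0$. Let $N_l=L\otimes_BR$, where $B$ maps to $R$ through the $l$-th tensor factor, and put $N=N_1\otimes_R\dots\otimes_RN_s$. Let $J$ be the ideal $(y_1,\dots,y_n)$ of $R[y_1,\dots,y_n]$. The localization of our module is the homology $H_b(\af\otimes J,N)$, taken over $R$, and we must show that it is zero. An element $\xi\otimes g$ of $\af\otimes J$ acts on $N_l\subset W\otimes_BR$ as $g(y^{(l)})\,\mathrm{ad}\,\xi$.

Consider the ideal $I\subset J$ generated by the polynomials
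$$g_j=y_j\prod_{l=1}^s(y_j-y_j^{(l)}),\qquad 1\leq j\leq n.$$
The $R$-module $R[y_1,\dots,y_n]/I$ is free, so $I$ and $J/I$ are projective. The ideal $\kf=\af\otimes I$ acts trivially on every $N_l$.

We now find a copy of $\af$ in $\af\otimes J/I$. Choose $j$ and $l_0$ with $a_j^{(l_0)}\neq 0$. Let $S$ be the set of indices $l$ with $a_j^{(l)}=a_j^{(l_0)}$, and let $t=|S|\geq 1$. Write $g_j=g'g''$, where $g'=\prod_{l\in S}(y_j-y_j^{(l)})$. The resultant of $g'$ and $g''$ is a unit of $R$. So there is $f\in R[y_j]$ with $f\equiv 1\bmod g'$ and $f\equiv 0\bmod g''$. It satisfies
\begin{equation}\label{idempotent}
f\in J,\qquad f^2-f\in I,\qquad f(y^{(l)})=\begin{cases}1&\text{if } l\in S,\\ 0&\text{if } l\notin S.\end{cases}
\end{equation}
Hence $\xi\mapsto\xi\otimes f$ defines a homomorphism of Lie algebras $\af\otimes R\to\af\otimes J/I$, which is split injective by evaluation at $y^{(l_0)}$. From now on $\af$ acts through this homomorphism. Splitting $J/I$ by the idempotent $f$, we see that $\af\otimes J/I$ is a sum of adjoint and trivial $\af$-modules. Therefore the cokernel $Y$ of the homomorphism is of type $(1,1)$.

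For $l\in S$ the element $y_j^{(l)}$ is a unit of $R$, so $N_l=W\otimes_BR$. By (\ref{tensor}), the tensor product $N_S$ of these $N_l$ is isomorphic as an $\af$-module to $X\otimes W_{-1}^{\otimes t}$, where $X$ is a free $R$-module with an $R$-linear action of $\DD_t$. Let $N'$ be the tensor product of the remaining $N_l$. Since $N_S$ is free over $R$ and is killed by $\kf$, we have
$$H_c(\kf,N)=N_S\otimes_RH_c(\kf,N').$$

Apply (\ref{HS2}) to the ideal $\kf$, and then (\ref{HS1}) to the subalgebra $\af\otimes R$ of $\af\otimes J/I$. We are left with proving that $H_*(\af,X\otimes_RQ)=0$ for
$$Q=W_{-1}^{\otimes t}\otimes\Wedge_R^rY\otimes_RH_c(\kf,N'),\qquad r+c\leq b.$$
By lemma \ref{small} below, $Q$ is of type $(b,b+t)$. Since $b+t\leq b+s\leq m$, proposition \ref{affine} gives the required vanishing.
\end{proof}

\begin{lemma}\label{small}
With the above notation, the $\af$-module $H_c(\kf,N')$ is of type $(c,c)$.
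\end{lemma}

\begin{proof}
Let $\mathcal P$ be the polynomial ring over $k$ in variables $h_{i,e}$, for $1\leq i\leq m$ and $e\geq 1$. We let $h_{i,e}$ act on $C_*(\kf,N')$ as $E_{ii}\otimes f^e$. Since $f^e-f\in I$, the differences $h_{i,e}-h_{i,1}$ act as zero on homology.

The module $C_c(\kf,N')$ is a quotient of $\af^{\otimes c}\otimes I^{\otimes_Rc}\otimes_RN'$. The latter splits into finitely many summands, indexed by the $c$-tuples $w=(w_1,\dots,w_c)$ of weights of $\af$. Let $z_l$ denote multiplication by $f$ on the $l$-th copy of $I$. By (\ref{idempotent}), the $h_{i,e}$ kill $N'$. So $\mathcal P$ acts on the summand $w$ through the homomorphism
$$\pi_w:\mathcal P\to k[z_1,\dots,z_c],\qquad h_{i,e}\mapsto\sum_lw_l(E_{ii})\,z_l^e.$$
Hence $\mathcal P$ acts on $H_c(\kf,N')$ through its quotient $\overline{\mathcal P}$ by $\bigcap_w\ker\pi_w$ and by the differences $h_{i,e}-h_{i,1}$. This quotient is generated by $h_{1,1},\dots,h_{m,1}$. It suffices to show that, modulo any prime of $\overline{\mathcal P}$, these generators are the coordinates of a sum of at most $c$ weights of $\af$. Indeed $\overline{\mathcal P}$ then has finite spectrum and is finite-dimensional.

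Such a prime comes from a prime $\mathfrak q$ of one of the domains $\pi_w(\mathcal P)$. Choose a valuation ring $(\mathcal V,\mathfrak n)$ of $k(z_1,\dots,z_c)$ which contains $\pi_w(\mathcal P)$ and has center $\mathfrak q$. Since $\pi_w(h_{i,e})\equiv\pi_w(h_{i,1})$ modulo $\mathfrak n$, every polynomial $\varphi\in\mathcal V[Z]$ without constant term satisfies
\begin{equation}\label{congruence}
\sum_lw_l(E_{ii})\,\varphi(z_l)\equiv\varphi(1)\,\pi_w(h_{i,1})\pmod{\mathfrak n}.
\end{equation}
We take
$$\varphi(Z)=Z\prod_{z_l\notin\mathcal V}(1-z_l^{-1}Z)\prod_{z_l\in\mathcal V\setminus(1+\mathfrak n)}(Z-z_l).$$
Then $\varphi(1)$ is a unit of $\mathcal V$. Moreover $\varphi(z_l)\equiv\varphi(1)$ if $z_l\in1+\mathfrak n$, and $\varphi(z_l)=0$ otherwise. So (\ref{congruence}) gives $\pi_w(h_{i,1})\equiv\sum_{z_l\in1+\mathfrak n}w_l(E_{ii})$ for every $i$, as required.
\end{proof}

\subsection{Computation of the homology of the affine algebra}

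The next proposition completes the proof of Theorem \ref{Lie-FP}.

\begin{pro}\label{affine}
Assume that $p>2m$, $t\geq 1$ and $c+t\leq m$. Let $R$ be a commutative $k$-algebra, $X$ a flat $R$-module with an $R$-linear action of $\DD_t$, and $Q$ an $R$-module with an $R$-linear action of $\af$ of type $(c,m)$. Then
$$H_*(\af,X\otimes_RQ)=0.$$
\end{pro}

\begin{proof}
We have $c+m\leq 2m-1\leq p-2$, so lemma \ref{devissage} applies. Since $X$ is flat and $X\otimes_RQ'$ is again a $\DD_t$-module, we may assume that $R=k$ and that $Q=E$ is as in that lemma. By (\ref{HS2}) for the ideal $V$, it suffices to prove that
$$H_*(\gl_m,H_r(V,X)\otimes E)=0\qquad\text{for all } r.$$

We first describe the action of $\gl_m$ on $H_r(V,X)$. In $\DD_t$ we pass to the variables $z_i=x_i^{(1)}$ and $v_i^{(l)}=x_i^{(l)}-x_i^{(1)}$, for $2\leq l\leq t$. Then $D_i$ acts on $X$ as $\partial/\partial z_i$, and $E_{ij}$ acts as $z_i\,\partial/\partial z_j+E'_{ij}$, where
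$$E'_{ij}=\sum_{l\geq 2}v_i^{(l)}\,\partial/\partial v_j^{(l)}.$$
The Weyl algebra $\DD_{t-1}$ in the variables $v$ commutes with $V$, so it acts on $H_r(V,X)$. Denote by $X'$ the space $H_r(V,X)$ with $\gl_m$ acting through the $E'_{ij}$.

Let $e_i$ and $\iota_i$ be the operators on $\Wedge V$ of multiplication by $D_i$ and of contraction with the dual basis vector. Up to sign, the differential of $\Wedge V\otimes X$ is $\delta=\sum_i\iota_i\otimes\partial/\partial z_i$. For $\sigma=e_j\otimes z_i$ we compute
$$\delta\sigma+\sigma\delta=1\otimes z_i\,\partial/\partial z_j-e_j\iota_i\otimes1+\delta_{ij}.$$
Since $E_{ij}$ acts on $\Wedge V$ as $-e_j\iota_i$, it follows that $E_{ij}$ acts on $H_r(V,X)$ as $E'_{ij}-\delta_{ij}$. In other words $H_r(V,X)=X'\otimes\det^{-1}$, where $\det$ is the character of weight $(1,\dots,1)$. The dual of the homology we want is therefore
$$\mathrm{Ext}^*_{U(\gl_m)}(X',{\det}\otimes E^*).$$

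By lemma \ref{Capelli}, the central elements $C(0),\dots,C(m-t)$ kill $X'$. The center acts in the same way on both arguments of $\mathrm{Ext}$. So it is enough to show that one of these elements is non-zero on the simple module ${\det}\otimes E^*$. This module has highest weight $(1,\dots,1)-\nu$ with $\nu\in\Sigma(c,m)$. By (\ref{eigenvalue}), $C(u)$ acts on it by
$$\prod_{i=1}^m(\ell_i-u),\qquad\text{where } \ell_i=m+1-i-\nu_i\in[1-c,2m].$$
For $0\leq u\leq m-t$ we have $|\ell_i-u|\leq 2m<p$, so this product vanishes in $k$ only if some $\ell_i$ equals $u$. If it vanished for all these $u$, there would be a set $\Delta$ of $m-t+1$ indices with $\{\ell_i\: | \: i\in\Delta\}=\{0,\dots,m-t\}$. The numbers $m+1-i$ are distinct and positive, and hence
$$\sum_{i\in\Delta}\nu_i\geq\bigl(1+\dots+(m-t+1)\bigr)-\bigl(0+\dots+(m-t)\bigr)=m-t+1>c.$$
This contradicts $\nu\in\Sigma(c,m)$.
\end{proof}

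\subsection{Characteristics two and three}

In this subsection we assume that $p=3$ and $n\geq 3$, or that $p=2$ and $n\geq 4$. These are the cases of Theorem \ref{Lie-fp} that remain.

\begin{proof}[Proof of Theorem \ref{Lie-fp}]
The $B$-module $H_1(L,k)=L/[L,L]$ is finitely generated. Its fibres away from the origin vanish by (\ref{fibre}), because $W(n)$ is perfect. So it is finite-dimensional, and the positively graded algebra $L$ is finitely generated.

For $H_2(L,k)$ we apply proposition \ref{criterion} with $\h=\g=L$, $M=k$ and $R_a=(B^{\otimes a})^{S_a}$. Since $\Wedge^2L$ is a quotient of $L\otimes L$, it suffices to show that $H_0(L,L\otimes L)$ and $H_1(L,L)$ are finite-dimensional.

The first is finitely generated over $B\otimes B$, and its fibre at $(a,a')$ is
$$H_0(L,L/\m_aL\otimes L/\m_{a'}L).$$
Let $(a,a')\neq 0$, say $a\neq 0$. If $a'=a$, the fibre vanishes by lemma \ref{low} below. If $a'\neq a$, the ideal $\m_{a'}L$ kills the second factor and maps onto the perfect algebra $L/\m_aL$, so the fibre vanishes again.

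Consider now $H_1(L,L)$, with $B$ acting on the coefficients. Modulo boundaries we have $[\xi,\eta]\otimes v\equiv\xi\otimes\eta v-\eta\otimes\xi v$. As $L$ is finitely generated, it follows that $H_1(L,L)$ is a finitely generated $B$-module. After localization at $a\neq 0$, the complex $C_*(L,L)$ consists of free modules and has no homology in degree $0$. Hence the fibre of $H_1(L,L)$ at $a$ is $H_1(L,W(n))$, where $W(n)=L/\m_aL$. From (\ref{HS2}) we get an exact sequence
$$H_0(W(n),Z\otimes W(n))\to H_1(L,W(n))\to H_1(W(n),W(n)),$$
where $Z=\m_aL/\m_a^2[L,L]$. The module $Z$ is the direct sum of its part supported at $a$, which is $W(n)^n$, and its part supported at $0$, which is the trivial module $L/[L,L]$. So both outer terms vanish, by lemma \ref{low} and the perfectness of $W(n)$.
\end{proof}

\begin{lemma}\label{low}
We have $H_0(W(n),W(n)\otimes W(n))=0$ and $H_1(W(n),W(n))=0$.
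\end{lemma}

\begin{proof}
We use the grading of $W(n)$ and the weights of the diagonal torus of $W(n)_0=\gl_n$. Put $\underline1=\ep_1+\dots+\ep_n$. The homogeneous component of highest degree is
$$E=(x_1\cdots x_n)^{p-1}W(n)_{-1}\cong{\det}^{-1}\otimes W(n)_{-1},$$
with weights $-\underline1-\ep_j$.

A non-zero invariant bilinear form would identify the simple module $W(n)$ with its dual. Taking $W(n)_{-1}$-invariants, we would get $W(n)_{-1}\cong E^*$, and so $-\ep_i\equiv\underline1+\ep_j$ modulo $p$ for some $i,j$. This is impossible for $n\geq 3$, which proves the first assertion.

For the second, let $P=k[D_1,\dots,D_n]\otimes E$ be the $W(n)$-module induced from the $W(n)_{\geq0}$-module $E$. The central elements $D_i^p$ of the enveloping algebra give an exact sequence $P^n\to P\to W(n)\to 0$. By Shapiro's lemma, it is enough to prove that $H_r(W(n)_{\geq0},E)=0$ for $r=0,1$.

The algebra $W(n)_{\geq1}$ is generated by $W(n)_1$. For $p=3$ this follows from the equality $[W(n)_1,W(n)_d]=W(n)_{d+1}$, valid for odd $p$ and $n\geq 2$ (see \cite[Lemma 3.9]{VIV}). For $p=2$, let $\mu$ be a squarefree monomial of degree at least $3$ and let $c$ be any index. Choosing distinct variables $x_a,x_b$ which divide $\mu$, with $a,b\neq c$, we have $\mu D_c=[x_ax_bD_b,(\mu/x_a)D_c]$.

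By (\ref{HS2}), it remains to prove the vanishing of
$$H_0(\gl_n,E),\qquad H_1(\gl_n,E),\qquad H_0(\gl_n,W(n)_1\otimes E).$$
For the first two groups, a chain of weight zero requires $\ep_a-\ep_b-\ep_j\equiv\underline1$, possibly with $a=b$. This forces $n\leq 3$ and $n\equiv-1\bmod p$, which our assumptions exclude. For the third group, an element $x_ax_bD_c\otimes D_j$ (twisted by $\det^{-1}$) has weight zero only if $\ep_a+\ep_b-\ep_c-\ep_j\equiv\underline1$. This forces $n\leq 4$ and $p\,|\,n$. If $(n,p)=(3,3)$, then $a,b,c$ are distinct and $j=c$. If $(n,p)=(4,2)$, then $a,b,c,j$ are distinct. In both cases the element is zero in the coinvariants, because
$$x_aD_c\cdot(x_bx_cD_c\otimes D_j)=x_ax_bD_c\otimes D_j.\qedhere$$
\end{proof}

\section{The automorphism group}

\subsection{Definition and basic properties}

For a commutative ring $A$, let $L_d(A)$ be the module of vector fields over $A$ in $x_1,\dots,x_n$ with homogeneous coefficients of degree $d+1$. Put $L(A)=\bigoplus_{d\geq1}L_d(A)$.

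\begin{defi}
The group $\Gamma_n(A)$ consists of the continuous $A$-algebra automorphisms $g$ of $A[[x_1,\dots,x_n]]$ such that $g(x_i)\equiv x_i \bmod (x_1,\dots,x_n)^2$ for all $i$.
\end{defi}

Let $\Gamma_n(A)_{(d)}$ be the subgroup where these congruences hold modulo $(x_1,\dots,x_n)^{d+1}$. Taking the leading term of $g-1$ identifies $\Gamma_n(A)_{(d)}/\Gamma_n(A)_{(d+1)}$ with $L_d(A)$, and the group commutator induces the bracket of $L(A)$.

Let $\OO$ be the ring of Witt vectors of $\F_q$. Put $\Gamma=\Gamma_n(\F_q)$ and $\wG=\Gamma_n(\OO)$. Reduction modulo $p$ gives an exact sequence of pro-$p$ groups
\begin{equation}\label{extension}
1\to K\to\wG\to\Gamma\to 1.
\end{equation}
The reason for introducing $\wG$ is that its graded group algebra is an ordinary enveloping algebra, rather than a restricted one.

We write $\lf$ for $L(\F_q)$, regarded as a Lie algebra over $\F_p$. The group $\Gamma$ acts by conjugation on the completion $\widehat\lf=\prod_{d\geq1}L_d(\F_q)$. Let $M$ be the discrete $\Gamma$-module dual to $\widehat\lf$. In this section tensor products are over $\F_p$ and group cohomology is continuous.

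If $q=p^r$, then $\lf\otimes k\cong L^r$. Hence $\lf^{\otimes j}\otimes k$ is a finite sum of external products $L^{\otimes j_1}\boxtimes\dots\boxtimes L^{\otimes j_r}$ with $j_1+\dots+j_r=j$. By the K\"unneth formula, Theorems \ref{Lie-FP} and \ref{Lie-fp} remain true with $\lf$ in place of $L$ and $\F_p$ in place of $k$.

\subsection{Proof of the Main Theorems}

We deduce both Theorems from the spectral sequence of (\ref{extension}), using propositions \ref{lift} and \ref{kernel} of the next subsection.

\begin{proof}[Proof of Theorem \ref{main-fp}]
By Theorem \ref{Lie-fp} and proposition \ref{lift}, the groups $H^1(\wG,\F_p)$ and $H^2(\wG,\F_p)$ are finite. In the exact sequence
$$0\to H^1(\Gamma,\F_p)\to H^1(\wG,\F_p)\to H^1(K,\F_p)^{\Gamma}\to H^2(\Gamma,\F_p)\to H^2(\wG,\F_p),$$
the term $H^1(K,\F_p)^\Gamma$ is finite by proposition \ref{kernel}(i). So $H^1(\Gamma,\F_p)$ and $H^2(\Gamma,\F_p)$ are finite.
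\end{proof}

\begin{proof}[Proof of Theorem \ref{main-FP}]
We show by induction on $i$ that $H^i(\Gamma,M^{\otimes j})$ is finite for all $j$ with $i+j\leq m$. The Theorem is the case $j=0$.

The group $K$ acts trivially on $M$, and $p$ is odd. By proposition \ref{kernel}(ii), the spectral sequence of (\ref{extension}) reads
$$E_2^{a,b}=H^a(\Gamma,\Wedge^bM\otimes M^{\otimes j})\Longrightarrow H^{a+b}(\wG,M^{\otimes j}).$$
The term $E_\infty^{i,0}$ is finite by Theorem \ref{Lie-FP} and proposition \ref{lift}. The differentials arriving at the position $(i,0)$ start from subquotients of $E_2^{i-e,e-1}$, with $2\leq e\leq i$. Since $e-1<p$, the group $E_2^{i-e,e-1}$ is a direct summand of $H^{i-e}(\Gamma,M^{\otimes(j+e-1)})$. The latter is finite by induction, because $(i-e)+(j+e-1)\leq m$. Hence $E_2^{i,0}=H^i(\Gamma,M^{\otimes j})$ is finite.
\end{proof}

\subsection{Cohomology of the lift and of the kernel}

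The two propositions of this subsection adapt classical arguments of Lazard and Quillen (see \cite{LAZ}, \cite{QUI}).

\begin{pro}\label{lift}
If $H_i(\lf,\lf^{\otimes j})$ is finite, then so is $H^i(\wG,M^{\otimes j})$.
\end{pro}

\begin{proof}
Let $\Lambda=\F_p[[\wG]]$. Let $F^w\Lambda$ be the closed span of the products $(g_1-1)\cdots(g_s-1)$ with $g_e\in\wG_{(d_e)}$ and $d_1+\dots+d_s\geq w$. This filtration is multiplicative. The image of $F^w\Lambda$ in the group algebra of any finite quotient of $\wG$ is zero for large $w$. The maps $g\mapsto g-1$ from $L_d(\OO)$ to $\gr^d\Lambda$ are additive and compatible with brackets, so they induce a surjection $U(\lf)\to\gr\Lambda$.

To see that it is injective, choose $\gamma_1,\gamma_2,\ldots\in\wG$ whose leading terms form a homogeneous $\Z_p$-basis of $L(\OO)$, listed by increasing degree. Give $\gamma_e-1$ the degree of this leading term. By surjectivity and completeness, $F^w\Lambda$ is the closed span of the ordered monomials $\prod_e(\gamma_e-1)^{a_e}$ of degree at least $w$. On the other hand, $(b_e)\mapsto\prod_e\gamma_e^{b_e}$ is a homeomorphism from $\prod_e\Z_p$ onto $\wG$. Since $\F_p[[\Z_p]]$ is a power series ring, these monomials form a topological basis of $\Lambda$. Therefore $\gr\Lambda=U(\lf)$.

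The completed tensor power $N$ of $j$ copies of $\widehat\lf$, filtered by degree, is a filtered $\Lambda$-module with $\gr N=\lf^{\otimes j}$. The standard resolution of $\F_p$ over $U(\lf)$ is graded, with finite homogeneous components. By successive approximation, it lifts to a filtered resolution $P$ of $\F_p$ by products of shifted copies of $\Lambda$. Then $P\,\widehat\otimes_\Lambda N$ is a complete filtered complex, with finite graded pieces, whose associated graded complex is $C_*(\lf,\lf^{\otimes j})$. Hence $\gr H_i(\wG,N)$ is a subquotient of $H_i(\lf,\lf^{\otimes j})$. Finally, $H^i(\wG,M^{\otimes j})$ is the Pontryagin dual of $H_i(\wG,N)$.
\end{proof}

\begin{pro}\label{kernel}
The kernel $K$ has the following properties.
\begin{itemize}
\item[(i)] If $H_1(\lf,\F_p)$ is finite, then $H^1(K,\F_p)^\Gamma$ is finite.
\item[(ii)] If $p$ is odd, then $H^b(K,\F_p)\cong\Wedge^bM$ as $\Gamma$-modules, for every $b$.
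\end{itemize}
\end{pro}

\begin{proof}
(i) The subgroups $K\cap\wG_{(d)}$ filter $K$ with quotients $pL_d(\OO)$. By the hypothesis and Nakayama's lemma, there is $d_0$ such that
$$pL_d(\OO)=\sum_{0<e<d}[pL_e(\OO),L_{d-e}(\OO)]\qquad\text{for all } d\geq d_0.$$
So the closure of $[K,\wG]$ contains $K\cap\wG_{(d_0)}$. Every invariant homomorphism $K\to\F_p$ thus factors through $K/(K\cap\wG_{(d_0)})$, which is finitely generated.

(ii) Let $K_d$ be the image of $K$ in $\wG/\wG_{(d)}$. It acts faithfully on the free $\OO$-module $\OO[x_1,\dots,x_n]/(x_1,\dots,x_n)^{d+1}$. Let $K_{d,e}$ be the subgroup of elements congruent to $1$ modulo $p^e$. Writing $g=1+p^e\xi$ and reducing $\xi$ modulo $p$, we identify $K_{d,e}/K_{d,e+1}$ with $\bigoplus_{0<i<d}L_i(\F_q)$, compatibly with conjugation by $\wG$.

Since $p$ is odd, the $p$-th power map induces the identity from each of these layers to the next. Moreover $[K_d,K_d]\subset K_{d,2}$. Hence $K_d$ is a uniform pro-$p$ group with Frattini subgroup $K_{d,2}$. By Lazard's theorem, the mod $p$ cohomology ring of a uniform group is the exterior algebra on $H^1$ (see \cite[Theo. 5.1.5]{SW}). Passing to the direct limit over $d$ gives the assertion.
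\end{proof}

\end{document}
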